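\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{step}{Step}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
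\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Tilting bundles on singular and stacky toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth projective toric surfaces are known to carry tilting bundles. We prove that a normal projective toric surface carries one if and only if its class group is torsion-free, and that every smooth projective toric Deligne--Mumford surface carries one. The second result comes from a theorem, valid in all dimensions, that transports tilting bundles across divisorial wall-crossings.
\end{abstract}

\section{Introduction}

A tilting bundle $T$ on a projective variety $X$ identifies the bounded derived category $D^b(X)$ with that of the finite-dimensional algebra $\End(T)$. The first example is Beilinson's bundle $\cO\oplus\dots\oplus\cO(n)$ on $\bP^n$ \cite{Bei}. King \cite{King} conjectured that every smooth complete toric variety has a tilting bundle which is a sum of line bundles, and this turned out to be false \cite{HP06,Efi}. There remains the problem of deciding which projective toric varieties and stacks have a tilting bundle when summands of any rank are allowed. Kawamata \cite{Kaw06} constructed full exceptional collections on smooth projective toric stacks, but these need not be strong or consist of vector bundles. For smooth surfaces the answer is due to Hille and Perling.

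\begin{thm}[{\cite[Theorem 1.1]{HP14}}]\label{thm:HP}
Every smooth projective rational surface has a tilting bundle.
\end{thm}

Recently Bakhtary \cite{Bak} showed that the blow-up of a smooth projective variety along a smooth centre has a tilting bundle if the variety and the centre do. This gives another proof of Theorem \ref{thm:HP}, but it does not cover singular surfaces or orbifolds.

For a singular toric surface $X$ with torsion-free class group, Karmazyn, Kuznetsov and Shinder \cite{KKS}, following examples of Kawamata \cite{Kaw18}, found a semiorthogonal decomposition of $D^b(X)$ into derived categories of local algebras. Such a decomposition does not by itself make $D^b(X)$ the derived category of an algebra, and singularities can obstruct tilting \cite{KKP}. For toric Deligne--Mumford surfaces, tilting bundles were found by Borisov and Hua in the Fano case \cite{BH}, and by Ishii and Ueda in the weak Fano case \cite{IU}.

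This paper solves the problem in dimension two, both for singular varieties and for smooth stacks. We impose no condition on the singularities, the Picard number or the canonical class.

\begin{thm}\label{thm:A}
Let $X$ be a normal projective toric surface. The following conditions are equivalent.
\begin{enumerate}
\item $X$ has a tilting bundle.
\item $X$ has a tilting complex.
\item The class group $\Cl(X)$ is torsion-free.
\end{enumerate}
Whether or not they hold, there is an Azumaya algebra $\cA$ on $X$ such that $R\Gamma$ is an equivalence from $D^b(\cA)$ to $D^b(H^0(X,\cA))$.
\end{thm}

\begin{thm}\label{thm:B}
In characteristic zero, every smooth projective toric Deligne--Mumford stack of dimension two has a tilting bundle.
\end{thm}

We deduce Theorem \ref{thm:B} from Theorem \ref{thm:wall}, which holds in any dimension and needs no torus action. It applies to divisorial wall-crossings, including those not given by a morphism of stacks. It does not apply to flips, and we do not settle the problem for smooth toric varieties of dimension three or more.

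In \S\ref{sec:toric} we collect facts about toric surfaces, and in \S\ref{sec:tilting} we recall tilting complexes. The bundles of Theorem \ref{thm:A} are constructed in \S\ref{sec:main}, and the necessity of condition (iii) is shown in \S\ref{sec:obstruction}. In \S\ref{sec:wall} we prove the wall-crossing theorem, and in \S\ref{sec:stacks} we derive Theorem \ref{thm:B} from it. The appendix extends Bakhtary's theorem to weighted blow-ups.

\paragraph{Notation and Conventions.}
The ground field $k$ is algebraically closed. From \S\ref{sec:wall} on it has characteristic zero. We write $D^b$ and $D^-$ for the bounded and bounded above derived categories of coherent sheaves, or of finitely generated right modules. The objects without cohomology in degrees $>m$ form the subcategory $D^{\le m}$, and $\tau$ denotes canonical truncation. We put $\Hom^i(K,K')=\Hom(K,K'[i])$. Restrictions and duals of complexes are derived. A set of objects \emph{generates} a triangulated category if no proper thick subcategory contains it.

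\section{Results on toric surfaces}\label{sec:toric}

Let $X$ be a normal projective toric surface and $\pi\colon Y\to X$ its minimal resolution. Then $Y$ is toric and $R\pi_*\cO_Y=\cO_X$. Number the invariant curves $D_1,\dots,D_n$ of $Y$ cyclically, in such a way that $D_n$ is not contracted. Let $I\subset\{1,\dots,n-1\}$ index the contracted curves, so that
\begin{equation}\label{eq:minimal}
D_j^2\le -2\qquad(j\in I).
\end{equation}
For a line bundle $L_0$ on $Y$, put
\[
L_i=L_0(D_1+\dots+D_i)\qquad(0\le i\le n-1).
\]
The three lemmas below are known (see \cite{HP11,KKS}). We include their short proofs.

\begin{lem}\label{lem:collection}
\begin{enumerate}
\item $\RHom(L_i,L_i)=k$, and $\RHom(L_j,L_i)=0$ for $i<j$.
\item $\Ext^2(L_i,L_j)=0$ for all $i,j$.
\item $L_0,\dots,L_{n-1}$ generate $D^b(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i<j$, the curve $C=D_{i+1}+\dots+D_j$ is a chain of smooth rational curves. Hence $R\Gamma(\cO_Y)=R\Gamma(\cO_C)=k$ and $R\Gamma(\cO_Y(-C))=0$. This gives (i). Since $H^0(\cO_Y(K_Y-C))=0$, Serre duality gives (ii).

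We prove (iii) for every smooth projective toric surface and every cyclic numbering, by induction on $n$. The statement does not depend on $L_0$. If the exceptional collection $(L_0,\dots,L_{n-1})$ is full, then so is $(L_1,\dots,L_{n-1},L_0(-K_Y))$ by Serre duality. As $-K_Y=\sum D_i$, we may therefore rotate the numbering.

For $\bP^2$ the collection is Beilinson's. For a Hirzebruch surface, take $D_1$ to be a fibre and use the projective bundle formula of \cite{Orl}. In all other cases we may assume that $D_1$ is a $(-1)$-curve and $L_0=\cO_Y$. Then $L_0,L_2,\dots,L_{n-1}$ are the pull-backs of the corresponding collection on the blow-down of $D_1$, and $L_1/L_0=\cO_{D_1}(-1)$. The blow-up formula of \cite{Orl} completes the induction.
\end{proof}

\begin{lem}\label{lem:degrees}
The map $\Pic(Y)\to\bZ^I$, $L\mapsto(L\cdot D_j)_{j\in I}$, is surjective if and only if $\Cl(X)$ is torsion-free.
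\end{lem}

\begin{proof}
The contracted curves give an exact sequence
\[
0\to\bZ^I\to\Pic(Y)\to\Cl(X)\to0.
\]
The intersection form on $\Pic(Y)$ is unimodular. Dualizing the sequence therefore identifies the cokernel of our map with $\Ext^1_\bZ(\Cl(X),\bZ)$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $E$ be a vector bundle on $Y$ which is trivial on $D_j$ for every $j\in I$. Then $\pi_*E$ is a vector bundle, and $\pi^*\pi_*E\to E$ is an isomorphism.
\end{lem}

\begin{proof}
Let $C$ be the reduced fibre over a singular point $x$. It is a chain, so $E|_C$ is trivial. By \eqref{eq:minimal}, $\cO_Y(-C)$ has non-negative degree on each component of $C$. Hence $H^1(C,E(-mC)|_C)=0$ for $m\ge1$, and a basis of $H^0(E|_C)$ lifts to all thickenings of $C$. By the theorem on formal functions it lifts to $(\pi_*E)_x$. The lifted sections trivialize $E$ near $C$, hence on the preimage of a neighbourhood of $x$.
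\end{proof}

\section{Tilting complexes}\label{sec:tilting}

Let $X$ be a projective variety and $\cA$ an Azumaya algebra on it. When $\cA$ is not mentioned, it is $\cO_X$.

\begin{defn}
A perfect complex $T$ of right $\cA$-modules is a \emph{tilting complex} if $\Hom^i(T,T)=0$ for $i\ne0$, and $\RHom(T,K)\neq0$ for every non-zero $K\in D^-(\cA)$. It is a \emph{tilting bundle} if it is also a locally free sheaf.
\end{defn}

The second condition holds if $T$ generates the category of perfect complexes. The next lemma includes the converse. It is standard, and we follow the proof in \cite[Lemma 3.3]{TU}.

\begin{lem}\label{lem:equivalence}
Let $T$ be a tilting complex and $B=\End(T)$. The functors
\[
\Phi=\RHom(T,-),\qquad \Psi=-\otimes^L_BT
\]
are inverse equivalences between $D^-(\cA)$ and $D^-(B)$, and between $D^b(\cA)$ and $D^b(B)$. Moreover, $T$ generates the category of perfect complexes.
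\end{lem}

\begin{proof}
The unit $\mathrm{id}\to\Phi\Psi$ is an isomorphism. So $\Phi$ kills the cone of the counit, and this cone vanishes. This proves the statement on $D^-$.

Clearly $\Phi$ preserves boundedness, and $\Phi(D^{\le m})\subset D^{\le m+c}$ for a constant $c$. Let $M$ be a $B$-module. For $m<-c$ there is no non-zero map $\Phi(\tau_{\le m}\Psi M)\to M$. Thus $\tau_{\le m}\Psi M\to\Psi M$ is zero, and $\Psi M$ is bounded.

If $K$ is perfect, it follows that $\Hom^i(\Phi K,M)=0$ for all simple modules $M$ and $i\gg0$. So $\Phi K$ has a finite projective resolution.
\end{proof}

For a thick subcategory $\mathcal C$ of the derived category of a smooth stack, a \emph{tilting bundle of $\mathcal C$} means a vector bundle that generates $\mathcal C$ and has no higher self-extensions.

\section{Main construction}\label{sec:main}

\subsection{Setting}

We keep the notation of \S\ref{sec:toric}, with $L_0$ arbitrary for now. For $j\in I$, put $S_j=L_j|_{D_j}$. It fits into an exact sequence
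\begin{equation}\label{eq:S}
0\to L_{j-1}\to L_j\to S_j\to0 .
\end{equation}

\subsection{Orientation}

Suppose that every $S_j$ has degree $-1$. Then a bundle $E$ on $Y$ comes from $X$ exactly when $\RHom(E,S_j)=0$ for all $j\in I$. A tilting bundle on $Y$ may have no such summand.

If, however, each $S_j$ corresponds to a \emph{simple} module over the endomorphism algebra, then each $S_j$ is seen by only one indecomposable summand, up to isomorphism. All the other summands descend, and they turn out to generate. We shall show that the bundle of Hille and Perling has this property. The reason is inequality \eqref{eq:minimal}.

\subsection{Inductive construction on the resolution}

This subsection recalls the universal extensions of \cite{HP14}. Fix $i$ and put $P_{i,i}=L_i$. For $j=i+1,\dots,n-1$, let $P_{i,j}$ be the universal extension
\begin{equation}\label{eq:univ}
0\to \Ext^1(P_{i,j-1},L_j)^\vee\otimes L_j\to P_{i,j}\to P_{i,j-1}\to0 .
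\end{equation}
Put $T=\bigoplus_{i=0}^{n-1}P_{i,n-1}$. It has a filtration whose factors are among the $L_i$.

\begin{cla}\label{cla:T}
We have $\Ext^{>0}(T,L_l)=0$ for all $l$, and $T$ is a tilting bundle on $Y$.
\end{cla}

\begin{proof}
We show by induction on $j$ that $\Ext^{>0}(P_{i,j},L_l)=0$ for $l\le j$. The case $j=i$ is Lemma \ref{lem:collection}(i). Let $j>i$. If $l<j$, then $\RHom(L_j,L_l)=0$, and \eqref{eq:univ} reduces us to $P_{i,j-1}$. If $l=j$, the connecting map of \eqref{eq:univ} onto $\Ext^1(P_{i,j-1},L_j)$ is surjective and $\Ext^1(L_j,L_j)=0$. So $\Ext^1(P_{i,j},L_j)=0$, while $\Ext^2$ vanishes by Lemma \ref{lem:collection}(ii).

The filtration of $T$ now gives $\Ext^{>0}(T,T)=0$. By descending induction on $i$, each $L_i$ lies in the thick subcategory generated by $T$. We conclude by Lemma \ref{lem:collection}(iii).
\end{proof}

\subsection{Descent to the singular surface}

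Let $B$, $\Phi$ and $\Psi$ be attached to $T$ as in Lemma \ref{lem:equivalence}.

\begin{cla}\label{cla:simple}
For every $j\in I$, the object $\Phi(S_j)$ is a simple $B$-module.
\end{cla}

\begin{proof}
By Claim \ref{cla:T}, each $\Delta_i=\Phi(L_i)$ is a module, and $B=\Phi(T)$ has a filtration with factors among the $\Delta_i$. Consequently every non-zero module receives a non-zero map from some $\Delta_i$. By \eqref{eq:S} and Claim \ref{cla:T}, $\Phi(S_j)$ is a non-zero module, and there is a surjection $u\colon\Delta_j\to\Phi(S_j)$.

Since $D_n$ occurs in none of the sums defining the $L_i$, we have
\[
\deg\bigl(L_i^{-1}\otimes L_j\bigr)|_{D_j}=
\begin{cases}
-1& i>j,\\
0& i=j,\\
D_j^2& i=j-1,\\
D_j^2+1& i<j-1.
\end{cases}
\]
By \eqref{eq:minimal} this is negative whenever $i\neq j$. Hence the space
\[
\Hom_B(\Delta_i,\Phi(S_j))=\Hom_Y(L_i,S_j)
\]
vanishes for $i\ne j$, and it is spanned by $u$ for $i=j$.

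Let $M\subset\Phi(S_j)$ be a non-zero submodule, and choose a non-zero map $\Delta_i\to M$. Its composite with the inclusion must be a non-zero multiple of $u$. Therefore $M=\Phi(S_j)$.
\end{proof}

The functor $\Phi$ takes the indecomposable summands of $T$ to the projective covers of the simple $B$-modules. There are $n$ simple modules, because $K_0(Y)\cong\bZ^n$. Let $E$ be the direct sum of the $n-|I|$ indecomposable summands belonging to the simple modules other than the $\Phi(S_j)$. Then
\begin{equation}\label{eq:orth}
\RHom(E,S_j)=0\qquad(j\in I).
\end{equation}
A bundle on $\bP^1$ without cohomology is a sum of copies of $\cO(-1)$. Thus, if $r$ is the rank of $E$,
\begin{equation}\label{eq:split}
E|_{D_j}\cong\cO_{D_j}(\deg S_j+1)^{\oplus r}\qquad(j\in I).
\end{equation}

\begin{cla}\label{cla:generation}
If $K\in D^-(Y)$ and $\RHom(E,K)=0$, then $R\pi_*(E^\vee\otimes K)=0$.
\end{cla}

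\begin{proof}
The projective module $\Phi(E)$ has no non-zero map to a cohomology module of $\Phi(K)$. So all composition factors of these modules are among the $\Phi(S_j)$. For each $m$, the object $\Psi(\tau_{>m}\Phi K)$ is then a finite iterated extension of shifts of the $S_j$. As $\pi$ contracts $D_j$, equation \eqref{eq:orth} shows that $R\pi_*(E^\vee\otimes-)$ kills this object. Hence
\[
R\pi_*(E^\vee\otimes K)\cong R\pi_*\bigl(E^\vee\otimes\Psi(\tau_{\le m}\Phi K)\bigr)\in D^{\le m+1}.
\]
Now let $m$ tend to $-\infty$.
\end{proof}

\begin{thm}\label{thm:construction}
The sheaf $\cA=\pi_*\cEnd(E)$ is an Azumaya algebra on $X$, and it is a tilting bundle as a module over itself. If $\Cl(X)$ is torsion-free, then $L_0$ can be chosen so that $\pi_*E$ is a tilting bundle on $X$.
\end{thm}

\begin{proof}
By \eqref{eq:split} and Lemma \ref{lem:descent}, $\cA$ is locally free and $\pi^*\cA\cong\cEnd(E)$. Its fibres are therefore matrix algebras, so it is Azumaya. For $i>0$ we have $H^i(X,\cA)=\Ext^i_Y(E,E)=0$.

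Let $M\in D^-(\cA)$ satisfy $R\Gamma(X,M)=0$, and put $K=L\pi^*M\otimes_{\cEnd(E)}E$. Then $E^\vee\otimes K\cong L\pi^*M$, and the projection formula gives
\[
R\pi_*(E^\vee\otimes K)\cong M.
\]
In particular $\RHom(E,K)=0$, so $M=0$ by Claim \ref{cla:generation}. This proves the first assertion.

Suppose that $\Cl(X)$ is torsion-free. As in \cite{KKS}, Lemma \ref{lem:degrees} lets us choose $L_0$ with $\deg S_j=-1$ for all $j\in I$. By \eqref{eq:split} and Lemma \ref{lem:descent}, $E_X=\pi_*E$ is then a vector bundle and $\cA=\cEnd(E_X)$. The Morita equivalence $-\otimes_\cA E_X$ takes $\cA$ to $E_X$, which is therefore a tilting bundle.
\end{proof}

\section{The obstruction in the class group}\label{sec:obstruction}

The computation of the Grothendieck group in the next proof also appears in \cite{KKS}.

\begin{prop}\label{prop:obstruction}
If a normal projective toric surface $X$ has a tilting complex, then $\Cl(X)$ is torsion-free.
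\end{prop}

\begin{proof}
By Lemma \ref{lem:equivalence}, the Grothendieck group $G_0(X)$ of coherent sheaves is that of the modules over a finite-dimensional algebra. So it is free abelian.

Let $F_d\subset G_0(X)$ be generated by the sheaves whose support has dimension at most $d$. The usual surjection $\Cl(X)\to F_1/F_0$, $[C]\mapsto[\cO_C]$, is an isomorphism, since the determinant on the smooth locus is a left inverse. Any two points of $X$ are joined by a chain of rational curves, so $F_0$ is generated by the class of one point. The Euler characteristic then splits the inclusion $F_0\subset F_1$. Hence $\Cl(X)$ is isomorphic to a subgroup of $G_0(X)$.
\end{proof}

Theorem \ref{thm:A} follows from Theorem \ref{thm:construction} and Proposition \ref{prop:obstruction}.

\begin{exa}
The group $\Cl(X)$ is torsion-free exactly when the primitive generators of the rays generate the lattice. This holds, for instance, when the orders of the local class groups at the fixed points have no common factor. In particular, one smooth fixed point suffices for a tilting bundle to exist. On the other hand, the cubic surface $xyz=w^3$ has class group $\bZ\oplus\bZ/3$, so it has no tilting complex.
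\end{exa}

\section{Divisorial wall-crossings}\label{sec:wall}

\subsection{Setting}

Let a reductive group $G$, not necessarily connected, act on a smooth quasi-projective variety $V$. Suppose that there is a $G$-invariant affine morphism $p\colon V\to\bar X$ to a projective scheme, with $(p_*\cO_V)^G=\cO_{\bar X}$. The functor $(p_*-)^G$ is exact and preserves coherence. Hence $\bigoplus_i\Hom^i(K,K')$ is finite-dimensional for all $K,K'\in D^b([V/G])$.

Let $\lambda\colon\bG_m\to G$ be a central cocharacter. It grades $p_*\cO_V$. Let $V^+$ be the closed subscheme defined by the functions of negative degree, and $V^-$ the one defined by the functions of positive degree. Their intersection is the fixed locus $Z$. By Bia{\l}ynicki-Birula's theorem, $Z$ is smooth and the limit maps $V^\pm\to Z$ are affine space bundles.

We assume that $Z$ is non-empty and that its conormal bundle has the same weights
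\[
a_1,\dots,a_r,\ -b_1,\dots,-b_s\qquad(a_i,b_i>0)
\]
at every point. Put $a=\sum a_i$ and $b=\sum b_i$, and define
\[
\cX=[(V\setminus V^-)/G],\qquad \cX'=[(V\setminus V^+)/G].
\]
Here $s$ is the codimension of $V^+$, and $\cX'$ is empty when $s=0$.

The category $D^b([Z/G])$ is the direct sum of its parts $D^b([Z/G])_w$ of $\lambda$-weight $w$. For $K\in D^b([V/G])$, write $K|_Z=\bigoplus_wK_w$ accordingly, and put
\[
\cW_j=\{K\in D^b([V/G])\mid K_w=0\text{ unless }0\le w<j\}.
\]
We use the following case of the window theorem.

\begin{thm}[\cite{HL,BFK}]\label{thm:window}
Restriction gives equivalences $\cW_a\to D^b(\cX)$ and $\cW_b\to D^b(\cX')$.
\end{thm}

\subsection{Main result}

\begin{thm}\label{thm:wall}
Assume that $a\ge b$ and $s\le1$. Suppose that $\cX'$ is empty or has a tilting bundle, and that $D^b([Z/G])_j$ has a tilting bundle for $b\le j<a$. Then $\cX$ has a tilting bundle.
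\end{thm}

By Theorem \ref{thm:window}, it is enough to construct a tilting bundle of $\cW_j$ for $j=b,\dots,a$ in turn. The cones in Step \ref{step:cones} follow the gluing procedure of \cite[\S4]{TU} and \cite{LVY}, which is also the basis of \cite{Bak}. The point is to show that they are locally free. This is done in Step \ref{step:free}, using an ample line bundle on $\bar X$.

\begin{step}\label{step:start}
The category $\cW_b$ has a tilting bundle.
\end{step}

If $s=0$, then $\cW_b=0$ and we take the zero bundle. Let $s=1$, and let $P\in\cW_b$ correspond to a tilting bundle on $\cX'$. We have to show that $P$ is a vector bundle on $V$. The locus where this fails is a closed $G$-stable subset of $V^+$, so it meets $Z$ if it is non-empty.

Let $z\in Z$. The fibre of $V^-\to Z$ over $z$ is $\Spec k[y]$, with $\deg y=-b$. Represent the restriction of $P$ to this line by a minimal complex of graded free $k[y]$-modules. The generators have degrees in $[0,b)$, while the entries of the differential are divisible by $y$. So the differential is zero, and the fibres of $P$ at $y=0$ and $y=1$ have cohomology in the same degrees. The point $y=1$ lies outside $V^+$. Therefore $P|_z$ is concentrated in degree zero, and $P$ is a vector bundle near $z$.

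\begin{step}
A sheaf generating $\cW_{j+1}$ over $\cW_j$.
\end{step}

Fix $j$ with $b\le j<a$. Let $\iota\colon V^+\to V$ be the inclusion and $q\colon V^+\to Z$ the limit map. For $R\in D^b([Z/G])_j$, put $\Theta(R)=\iota_*q^*R$. The conormal bundle of $V^+$ has weights $-b_i$ along $Z$. Hence $\Theta(R)|_Z$ has weights in $[j-b,j]$, and $\Theta(R)_j=R$. In particular $\Theta(R)\in\cW_{j+1}$.

\begin{cla}\label{cla:adjoint}
For $K\in\cW_{j+1}$, restriction to $Z$ gives
\[
\RHom(K,\Theta(R))\cong\RHom(K_j,R).
\]
\end{cla}

\begin{proof}
We may assume that $R$ is a sheaf. The algebra $q_*\cO_{V^+}$ is non-negatively graded, with $\cO_Z$ in degree zero. So $M=\Theta(R)$ is filtered by its submodules $M_{\ge d}$, $d\ge j$. The quotient $M_{\ge d}/M_{\ge d+1}$ is a sheaf on $Z$ of weight $d$, equal to $R$ for $d=j$. For $d>j$ it is killed by $\RHom(K,-)$, because $K_d=0$.

Over each member of a finite affine cover of $\bar X$, the object $K$ is a bounded complex of summands of bundles $\cO_V\otimes U$, with $U$ a finite-dimensional $G$-module. Hence $\RHom(K,M_{\ge d})=0$ for $d\gg0$. It follows that $\RHom(K,M_{\ge j+1})=0$.
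\end{proof}

Let $P$ be a tilting bundle of $\cW_j$, let $R$ be one of $D^b([Z/G])_j$, and put $F=\Theta(R)$. This is a coherent sheaf. Claim \ref{cla:adjoint} gives
\begin{equation}\label{eq:F}
\RHom(P,F)=0,\qquad\Hom^{>0}(F,F)=0 .
\end{equation}
For $K\in\cW_{j+1}$ it also gives a map $K\to\Theta(K_j)$ whose cone lies in $\cW_j$. So $P$ and $F$ generate $\cW_{j+1}$.

\begin{step}\label{step:cones}
Construction of the new summand $N$.
\end{step}

Start with $N_0=F$. Suppose that $\Hom^{>0}(N_t,P)\neq0$, and let $m\ge1$ be the largest degree with $\Hom^m(N_t,P)\ne0$. A basis of this space defines a triangle
\[
P^{\oplus e}[m-1]\to N_{t+1}\to N_t\to P^{\oplus e}[m].
\]
Since $P$ has no higher self-extensions, $\Hom^i(N_{t+1},P)=0$ for $i\ge m$. After finitely many steps we reach an object $N$ with
\begin{equation}\label{eq:NP}
\Hom^{>0}(N,P)=0 .
\end{equation}
It fits into a triangle
\begin{equation}\label{eq:N}
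Q\to N\to F\to Q[1],
\end{equation}
where $Q$ is an iterated extension of objects $P[i]$ with $i\ge0$. Thus $N$ lies in $\cW_{j+1}\cap D^{\le0}$, the weight $j$ part of $N|_Z$ is $R$, and $P\oplus N$ generates $\cW_{j+1}$.

\begin{cla}\label{cla:ext}
$\Hom^{>0}(P\oplus N,P\oplus N)=0$.
\end{cla}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:N} we have
\[
\RHom(P,N)=\RHom(P,Q),\qquad\RHom(N,F)=\RHom(F,F).
\]
Neither has cohomology in positive degrees. By \eqref{eq:NP} the same holds for $\RHom(N,Q)$, and then by \eqref{eq:N} for $\RHom(N,N)$.
\end{proof}

\begin{step}\label{step:free}
$N$ is a vector bundle.
\end{step}

\begin{cla}\label{cla:local}
$\bigl(p_*(\cH^d(N^\vee)\otimes P)\bigr)^G=0$ for all $d>0$.
\end{cla}

\begin{proof}
Let $H$ be an ample line bundle on $\bar X$, and put $P(m)=P\otimes p^*H^{m}$. This bundle lies in $\cW_j$, so it is represented by a bounded complex of summands of sums of copies of $P$. For $i>0$ and $m\gg0$, Serre vanishing gives
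\[
\Hom^i(P,P(m))=H^i\bigl(\bar X,(p_*\cEnd(P))^G\otimes H^m\bigr)=0 .
\]
The complex can therefore be chosen in degrees $\le0$. By \eqref{eq:NP}, $\Hom^d(N,P(m))=0$ for $d>0$ and $m\gg0$.

By Serre vanishing again, for $m\gg0$ this group is the space of global sections of
\[
\bigl(p_*(\cH^d(N^\vee)\otimes P)\bigr)^G\otimes H^m .
\]
This sheaf is globally generated for large $m$, so it is zero.
\end{proof}

Since $N\in D^{\le0}$, it remains to prove that $N^\vee\in D^{\le0}$. Suppose instead that the top cohomology sheaf $\cH^d(N^\vee)$ has $d>0$. Its support contains a closed orbit $Gx$. This orbit lies in a fibre of $p$, so it is affine and the stabilizer $G_x$ is reductive. The fibre of $\cH^d(N^\vee)$ at $x$ is dual to $H^{-d}(N|_x)$. Restrict to the orbit in Claim \ref{cla:local} and use the exactness of $(p_*-)^G$. We obtain
\[
\Hom_{G_x}\bigl(H^{-d}(N|_x),P|_x\bigr)=0 .
\]
Choose an irreducible $G_x$-submodule $\rho$ of $H^{-d}(N|_x)\neq0$. It does not occur in $P|_x$. As $P$ generates $\cW_j$, it occurs in the derived fibre at $x$ of no object of $\cW_j$. We now exhibit such an object.

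If $x\notin Z$, take the equivariant sheaf on $Gx$ with fibre $\rho$. Its support misses $Z$, so it lies in $\cW_j$.

If $x\in Z$, the central cocharacter $\lambda$ acts on $\rho$ with a single weight $w$, and $0\le w\le j$. The weight $j$ part of $N|_Z$ is the vector bundle $R$, and $d>0$, so $w\neq j$. Choose an irreducible $G$-module $U$ whose restriction to $G_x$ contains $\rho$. Then $\lambda$ acts on $U$ with weight $w$, and $\cO_V\otimes U$ lies in $\cW_j$.

Both cases give a contradiction, so $N$ is a vector bundle. By Claim \ref{cla:ext}, $P\oplus N$ is a tilting bundle of $\cW_{j+1}$. This proves Theorem \ref{thm:wall}. \qed

\begin{rem}
Only Step \ref{step:start} uses the hypothesis $s\le1$. For a flip one has $s\ge2$, and the object of $\cW_b$ corresponding to a line bundle on $\cX'$ can be a twisted ideal sheaf of $V^+$. This is what prevents us from running the argument along an arbitrary toric minimal model program.
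\end{rem}

\section{The case of toric Deligne--Mumford surfaces}\label{sec:stacks}

Every smooth projective toric Deligne--Mumford surface in the sense of \cite{BCS} has the following form. Let $G$ be a diagonalizable group, and let $G\to\bG_m^n$ be a homomorphism with finite kernel whose cokernel is a two-dimensional torus. Let $v_1,\dots,v_n$ be the images of the coordinate cocharacters in the cocharacter lattice of that torus. We require them to span the distinct rays of a complete fan, in cyclic order. Then
\[
\cX=[U/G],
\]
where $U\subset\bA^n$ consists of the points $x$ such that $\{l\mid x_l=0\}\subset\{i,i+1\}$ for some $i\in\bZ/n$. Every rational linear relation among the $v_i$ is a positive multiple of the weight vector of a cocharacter of $G$.

\begin{lem}\label{lem:polygon}
If $n\ge4$, then one of the following holds.
\begin{enumerate}
\item $n=4$, and two of the $v_i$ span opposite rays.
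\item For some $i$ we have $v_i=\alpha v_{i-1}+\beta v_{i+1}$, with $\alpha,\beta>0$ and $\alpha+\beta>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_i$ be the union of the two maximal cones containing $v_i$. The convex hull of $v_1,\dots,v_n$ contains the origin in its interior, and it has at least three vertices.

Suppose that $v_i$ is a vertex and that $\sigma_i$ is strictly convex. Then $v_i=\alpha v_{i-1}+\beta v_{i+1}$ with $\alpha,\beta>0$. A vertex $v_i$ cannot lie in the triangle spanned by $0,v_{i-1},v_{i+1}$, so $\alpha+\beta>1$.

Otherwise three of the sectors $\sigma_i$ have angle at least $180^\circ$. As $n\ge4$, two of the three indices are not adjacent, and their sectors have disjoint interiors. These sectors must be complementary half-planes, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First let a one-dimensional diagonalizable group $G_1$ act linearly on $\bA^r$, and suppose that some cocharacter has only positive weights. Apply Theorem \ref{thm:wall} with $V=\bA^r$, with $\bar X$ a point and with $s=0$. Here $Z$ is the origin, and the finitely many characters of $G_1$ of weight $j$ form a tilting bundle of $D^b([Z/G_1])_j$. Hence
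\begin{equation}\label{eq:wps}
[(\bA^r\setminus0)/G_1]\ \text{ has a tilting bundle.}
\end{equation}
This settles the case $n=3$. For $n\ge4$ we use induction on $n$ and Lemma \ref{lem:polygon}.

In case (i), say $v_1$ and $v_3$ span opposite rays. Let $V=\{(x_2,x_4)\neq0\}\subset\bA^4$, which has a good quotient $p\colon V\to\bP^1$. Let $\lambda$ be the injective cocharacter of $G$ with positive weights on $x_1,x_3$ and weight zero on $x_2,x_4$. Then $s=0$, $V\setminus V^-=U$ and $Z=\bA^2\setminus0$. Twisting by a character of $G$ of weight $j$ identifies $D^b([Z/G])_j$ with $D^b([Z/G_1])$, where $G_1=G/\lambda(\bG_m)$. The vectors $v_2$ and $v_4$ lie on opposite sides of the line through $v_1$, so \eqref{eq:wps} applies to $[Z/G_1]$. Theorem \ref{thm:wall} gives a tilting bundle on $\cX$.

In case (ii), removing the ray of $v_i$ leaves a complete fan. Let $\bar X$ be its toric surface. Let $V\subset\bA^n$ be the union of $U$ and the set where $x_l\neq0$ for all $l\notin\{i-1,i,i+1\}$. Cox's construction \cite{Cox} gives a good quotient $p\colon V\to\bar X$. The relation in (ii) gives a cocharacter $\lambda$ of $G$ and an integer $b>0$ such that
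\[
\deg x_{i-1}=\alpha b,\qquad\deg x_i=-b,\qquad\deg x_{i+1}=\beta b,
\]
while the other coordinates have degree zero. Thus $s=1$, $a=(\alpha+\beta)b>b$ and $V\setminus V^-=U$.

We have $V\setminus V^+=\{x\in V\mid x_i\ne0\}$. Setting $x_i=1$, and replacing $G$ by the kernel of its $i$-th character, identifies $\cX'$ with the toric Deligne--Mumford surface given by the $v_l$ with $l\neq i$. It has a tilting bundle by induction.

Finally, $Z\cong\bG_m^{n-3}$ is a single $G$-orbit, and its stabilizer is one-dimensional. The finitely many characters of weight $j$ of this stabilizer form a tilting bundle of $D^b([Z/G])_j$. Theorem \ref{thm:wall} completes the proof.
\end{proof}

\appendix
\section{Weighted blow-ups}

Let a reductive group $H$ act on a smooth quasi-projective variety $W$, with a projective good quotient. Let $Z\subset W$ be a smooth $H$-stable closed subscheme, and let $a_1,\dots,a_r$ be positive integers. A \emph{weighted centre} on $Z$ is a sequence of $H$-stable ideals $I_m\subset\cO_W$, $m\ge0$, of the following form. Away from $Z$ they equal $\cO_W$. \'Etale locally along $Z$ there are coordinates $x_1,\dots,x_r$ cutting out $Z$, such that $I_m$ is generated by the monomials $\prod x_i^{e_i}$ with $\sum a_ie_i\ge m$. The \emph{weighted blow-up} $f\colon\cX\to[W/H]$ is the stack-theoretic $\mathrm{Proj}$ of $\bigoplus_{m\geq0}I_m$.

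\begin{cor}
If $[W/H]$ has a tilting bundle $T$ and $[Z/H]$ has a tilting bundle, then $\cX$ has a tilting bundle with $f^*T$ as a direct summand.
\end{cor}

\begin{proof}
Put $I_m=\cO_W$ for $m<0$, and let
\[
V=\Spec_W\bigoplus_{m\in\bZ}I_mt^m,\qquad G=H\times\bG_m .
\]
The variety $V$ is smooth. Its $\bG_m$-fixed locus is $Z$, cut out by the coordinates $x_it^{a_i}$ and $t^{-1}$. So $s=b=1$ and $\cX'=[W/H]$, and each $D^b([Z/G])_j$ is equivalent to $D^b([Z/H])$. Theorem \ref{thm:wall} applies. The bundle of Step \ref{step:start} is the pull-back of $T$ to $V$, and the later steps keep it as a summand.
\end{proof}

When $H$ is trivial and all $a_i$ equal $1$, this is the characteristic zero case of \cite[Theorem 1.1]{Bak}.

\end{document}
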